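# The Converse of the Very Weak 0-1 Law for Random Graphs with Orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M_n=(n,<,R)$ be a random ordered graph with fixed edge probability. The probability of a first order sentence in $M_n$ need not converge, but Shelah proved that it changes by $o(1)$ from $n$ to $n+1$, and asked for the model theoretic content of this law. We show that a local form of the law is all that separates first order logic from first order logic with built-in arithmetic. A property is almost surely first order if and only if it is almost surely definable with $+$ and $\times$ and is insensitive to deleting a thin set of vertices. The same holds for a random two-place function. We also determine which regular logics satisfy the very weak 0-1 law on $M_n$: exactly those which cannot count modulo any number.

## §0 Introduction

Fix $0<p<1$. Let $M_n=(n,<,R)$, where $<$ is the usual order and $R$ is a graph whose edges are drawn independently with probability $p$. For a sentence $\psi$ put $a^n_\psi=\mathrm{Prob}(M_n\models\psi)$. Without the order, first order sentences obey the 0-1 law ([GKLT], [F]). With it, $a^n_\psi$ need not converge (Compton, Henson and Shelah [CHSh 245]).

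Shelah [Sh 463] introduced the very weak 0-1 law, $a^{n+1}_\psi-a^n_\psi\to0$, and proved it when the edge probability is a summable function of the distance. In [Sh 548] he used circuit lower bounds to prove it for $M_n$ and for a random two-place function. Boppana and Spencer [BoSp] improved the bound for $M_n$ to $(\log n)^{O(1)}/n$.

These proofs do not describe the definable relations. In [Sh 702, Question 7.2] Shelah asked for the model theoretic content of the law in the two contexts of [Sh 548]. He hoped for a weak elimination of quantifiers, showing that formulas say much about a small set and little about the majority of the elements.

The answer goes the other way. First order formulas define $+$ and $\times$ on all but $n/\log^c n$ of the vertices, for every $c$ (Theorem 1.3). Our main theorem (1.2) says that the missing vertices are the only loss. First order logic on $M_n$ is exactly the part of first order logic with arithmetic, that is, of uniform $\mathrm{AC}^0$, which does not notice the deletion of a thin set. This also characterizes the sequences $a^n_\psi$ up to $o(1)$. For random functions we prove the corresponding characterization for sentences (1.4).

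The law, and its $h$-version with a longer window, were defined in [Sh 463] for an arbitrary logic. Theorem 1.6 shows that for every regular logic, counting is the only obstruction to the law, and it identifies the obstruction to the $h$-version.

The theorems are stated in §1. In §2 we construct the arithmetic, and in §3 we prove the main theorem. Random functions are treated in §4 and other logics in §5.

Several ideas come from earlier work. Comparing sizes by deleting vertices, and viewing a formula as a circuit in the set of surviving vertices, come from [Sh 463], [Sh 548] and [BoSp]. Arithmetic on small sets is used in [CHSh 245] and, for randomised logics, by Eickmeyer and Grohe [EG]. Lemma 2.4 is a definable relative of the consistent approximate prefix sums of Goldberg and Zwick [GZ], built on the tree of [Vu]. Taking randomness from the input is an idea of [GW], and 5.1 is a self-reduction as in [AK]. The alternative "periodic or counting" has precedents for cardinality quantifiers [Lo] and for symmetric Boolean functions [STV]. Conclusion 1.7(1) is close to the robust Hegedűs lemma of [Sr]; for unordered graphs see [KK]. The set of sequences $a^n_\psi$ modulo $o(1)$ is studied for other models in [DZ].

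**Notation.**

- We identify $n$ with $\{0,\dots,n-1\}$. Logarithms have base 2, and estimates are for large $n$.
- $M-D$ is the submodel of $M$ obtained by deleting $D$.
- The *trace* of a vertex on a set is the set of its neighbours there.
- An event holds *almost surely* (a.s.) if its probability tends to 1. It holds *very surely* (v.s.) if it fails with probability $O(n^{-k})$ for every $k$.
- An *arithmetic formula* is a first order formula which may also use the graphs of $+$ and $\times$. In a finite ordered model these are interpreted through the ranks of the elements, so they are recomputed after a deletion. Arithmetic sentences define exactly uniform $\mathrm{AC}^0$ [BIS]. "First order" always means without $+$ and $\times$.
- "Definable" means definable by formulas independent of $n$, uniformly in the data mentioned.

## §1 The Very Weak Law and its Converse

**1.1 Definition:** 1) A logic satisfies the *very weak 0-1 law* if $a^{n+1}_\psi-a^n_\psi\to0$ for each of its sentences. It satisfies the *$h$-very weak 0-1 law* if $\max_{n\le m\le h(n)}|a^m_\psi-a^n_\psi|\to0$ for each of its sentences.

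2) A *property* $Q$ is a class of finite models closed under isomorphism. We write $Q(M)\in\{0,1\}$, and likewise for sentences.

3) The *weight* of $D\subseteq n$ is $\mathrm{wt}(D)=\sum_{i\in D}1/\min(i+1,n-i)$. A property $Q$ is *insensitive* if for some $c$
$$\max\{\mathrm{Prob}(Q(M_n)\ne Q(M_n-D)):\ \mathrm{wt}(D)\le\log^{-c}n\}\to0 .$$

4) A formula $\varphi(\bar x)$ is *robust* if the following holds for some $c$. Put each vertex into $S$ with probability $\log^{-c}n$, independently of each other and of $M_n$. Then v.s. for every $\bar a$ there is a set $C\supseteq\bar a$ with $|C|\le\log^cn$ such that $\varphi(\bar a)$ has the same truth value in $M_n-D$ for all $D\subseteq S\setminus C$.

By passing to a random subset, (4) persists if the density of $S$ is decreased.

**1.2 Main Theorem:** 1) A property is a.s. equivalent on $M_n$ to a first order sentence if and only if it is insensitive and a.s. equivalent to an arithmetic sentence.

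2) Every first order formula is robust. Every robust arithmetic formula v.s. defines in $M_n$ the same relation as some fixed first order formula.

3) A real sequence $b_n$ equals $a^n_\psi+o(1)$ for some first order $\psi$ if and only if it does so for some arithmetic sentence and, for some $c$,
$$\max\{|b_{n-i}-b_n|:\ 0\le i\le n/\log^cn\}\to0 .$$

**1.2A Discussion:** Insensitivity for a single middle vertex already gives the very weak law, so (1) is its converse.

For an example of (3), let $g(n)\le n$ be definable by a bounded formula of arithmetic. Consider the vertex $x$ of the first half whose trace on the second half is lexicographically least. Its position is uniform, up to negligible ties, so the arithmetic sentence $2x<g(n)$ has probability $g(n)/n+o(1)$. Hence $g(n)/n$ is asymptotically a first order probability exactly when it varies as slowly as (3) requires.

**1.3 Theorem:** For every $c$, first order formulas v.s. define in $M_n$ a set $A$ with $|A|\ge n-n/\log^cn$, together with the addition and multiplication of the ordered set $A$. No formulas do this a.s. with $c$ replaced by a function tending to infinity.

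Let $F_n:n^2\to n$ be a uniformly random function; here there is no order. For $A\subseteq n$, form $F_n{\downarrow}A$ by restricting $F_n$ to $A^2$ and redrawing uniformly from $A$ each value which falls outside $A$. Call a property of functions *insensitive* if for some $c$ we have $\mathrm{Prob}(Q(F_n)\neq Q(F_n{\downarrow}A))\to0$, uniformly for $|A|\ge n-n/\log^cn$.

**1.4 Theorem:** A property is a.s. equivalent on $(n,F_n)$ to a first order sentence if and only if it is insensitive and a.s. equivalent to an arithmetic sentence about $(n,<,F_n)$.

**1.5 Definition:** 1) A logic $\mathcal L$ is *regular* if it contains first order logic and is closed under the first order operations and under interpretations. The last condition means: if $\mathcal L$-formulas with parameters define a model on a set of tuples, then the truth of an $\mathcal L$-sentence in that model is an $\mathcal L$-formula in the parameters. Any family of generalized quantifiers generates a regular logic.

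2) Let $\theta$ be a formula with extra unary predicates $X,Y$. It *counts modulo $q$ up to $k$* in $M$ if, for some values of its free variables and all $X,Y\subseteq M$ of size at most $k$, it holds exactly when $|X|\equiv|Y|\pmod q$. Congruence modulo $0$ is equality, and $x\bmod 0=x$.

3) $\mathcal L$ *counts modularly* if there is $\theta\in\mathcal L$ such that, for infinitely many $n$ and some $q=q(n)\ne1$, with probability at least $1/2$ it counts modulo $q$ up to $n$ in $M_n$. We say that $\mathcal L$ *counts exactly up to $k(n)$* if this holds with $q=0$ and with "up to $k(n)$".

**1.6 Theorem:** Let $\mathcal L$ be a regular logic.

1) The following are equivalent:

- (a) $\mathcal L$ satisfies the very weak 0-1 law;
- (b) $\mathcal L$ does not count modularly;
- (c) for all $\psi\in\mathcal L$, $\varepsilon>0$ and $c$, we have $|a^{n+i}_\psi-a^n_\psi|=O(\log^{-c}n)$ uniformly for $0\le i\le n^{1-\varepsilon}$.

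2) $\mathcal L$ does not count exactly up to $n$ if and only if it satisfies the *periodic law*: for every $\psi\in\mathcal L$ there are integers $1\le q_n=o(n)$ with $a^{n+q_n}_\psi-a^n_\psi\to0$.

3) Let $k$ be a nondecreasing integer function, definable by a bounded formula of arithmetic, with $\log^2n\le k(n)=n^{o(1)}$ and $k(n^2)\le k(n)^{O(1)}$. Put $h(n)=n+n/k(n)$. Then $\mathcal L$ satisfies the $h$-very weak 0-1 law if and only if it neither counts modularly nor counts exactly up to $k(n)$.

**1.7 Conclusion:** Let $\mathcal L_r$ be first order logic with quantifiers for counting modulo $r$.

1) Let $r$ be prime. For every $\psi\in\mathcal L_r$ and $c$ there is $C$ such that, for large $n$, $|a^{n+i}_\psi-a^n_\psi|\le\log^{-c}n$ whenever $0\le i\le n/\log^Cn$ and $i$ is divisible by the largest power of $r$ not exceeding $\log^Cn$.

2) For any $r$, the periodic law for $\mathcal L_r$ implies that majority is not in uniform $\mathrm{AC}^0[r]$. Its failure implies that majority has $\mathrm{AC}^0[r]$ circuits for infinitely many input lengths.

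## §2 Model Theory: Arithmetic on Almost All Vertices

Let $\mathrm{BIT}(m,t)$ say that digit $t$ of the binary expansion of $m$ is 1. We use the following published results.

**2.1 Facts:** For every $c$, arithmetic formulas on $N$, with additional relations as input, define:

- (a) BIT, and arithmetic up to $N^c$ on $c$-tuples; conversely, $+$ and $\times$ are definable from $<$ and BIT ([Im], [Sc]);
- (b) whether a set has at most $\log^cN$ elements, and if so its size (see [DLM]);
- (c) the digits of the sum and of the product of at most $\log^cN$ integers with at most $\log^cN$ digits each, and of the integer quotient of two such integers [HAB];
- (d) for each set $X$, an integer $\mathrm{est}(X)$ with $|X|\le\mathrm{est}(X)\le(1+\log^{-c}N)|X|$ (Ajtai [Aj]).

**2.2 Definition:** 1) An *arithmetization* of a model $M$ of size $n$ is a definable copy of some $(N,<,+,\times)$ on a set of tuples, together with a definable injection of $M$ into it. Thus $n\le N\le n^{O(1)}$. Its elements, and tuples of them, are *numbers*. Through the injection, 2.1 applies to the definable relations of $M$.

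2) A *scale* is a power of two $L$ with $\log n\le L\le\kappa\log n$, where $\kappa$ is a sufficiently large constant. There are boundedly many scales. The least power of two above $\log N$ is a definable one, and our formulas use it unless we say otherwise.

3) A definable ordered set is *numbered* if the function sending each element to its rank, as a number, is definable.

Arithmetic formulas about a numbered submodel translate into first order formulas about $M$. By 2.1(b), a numbered subset of $M_n$ stays numbered if we add or remove a definable set of polylogarithmic size.

**2.3 Claim:** First order formulas without parameters v.s. define an arithmetization of $M_n$.

*Proof:* That given formulas with given parameters define an arithmetization is a first order statement, since we can check the recursion equations for $+$ and $\times$. We may then take the lexicographically least such parameters. So it suffices to use parameters.

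Put $p_0=\min(p,1-p)$. Let $\ell$ be maximal such that $\tau=\binom\ell2$ satisfies $p_0^\tau\ge n^{-1/2}$. Then $\tau=\Theta(\log n)$ and $2^\tau\le\sqrt n$. Let $I$ be the set of the first $\ell$ vertices.

Expose the edges meeting $I$. V.s. each pair $i<j<\ell$ is the trace on $I$ of a vertex outside $I$. Call the least such vertex $z_t$, where $t=\binom j2+i$, and let $Z=\{z_t:t<\tau\}$.

Next expose the edges meeting $Z$. V.s. each subset of $Z$ is the trace of a vertex outside $I\cup Z$. For $m<2^\tau$, let $v_m$ be the least such vertex with trace $\{z_t:\mathrm{BIT}(m,t)\}$.

Since $\mathrm{BIT}(j,i)$ implies $i<j$, a single parameter $v_m$ codes BIT on $I$. By 2.1(a) we get arithmetic on $I$, on $I^2$, and hence on $Z$. So the map $z_t\mapsto v_t$ is definable. The order of the indices $m$ is the lexicographic order of the traces, and $\mathrm{BIT}(m,t)$ means $v_mRz_t$. Hence the $v_m$ carry arithmetic up to $2^\tau$, and tuples of them carry arithmetic up to any fixed power of $n$.

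It remains to define the injection. The vertices of $I$ and $Z$, and the $v_m$, already have indices. Split the $v_m$ into consecutive blocks of length $b\tau$, where $b$ is a constant with $(p^2+(1-p)^2)^{b\tau}\le n^{-3}$. The edges from the blocks to the remaining vertices are still unexposed. Each block gives the remaining vertices distinct traces with probability at least $1-1/n$, independently of the other blocks. There are $n^{\Omega(1)}$ blocks, so v.s. one succeeds. Read traces on it as numbers, and combine the four injections using a tag. $\square$

The injection of 2.3 does not respect the order, and its range has many gaps. The next lemma repairs both defects.

Let $A$ be a finite linear order and $\pi$ an injection of $A$ into the nonnegative integers. Define a binary tree of intervals with root $A$. A node $J$ with $|J|>1$ is cut in two just before the element of $J\setminus\{\min J\}$ at which $\pi$ is least. Call this the *tree of $\pi$*.

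**2.4 Main Lemma:** Fix $c$. Let $M$ be an arithmetized model of size $n$ and $L$ a scale. Let $(A,<)$ be a definable ordered subset of $M$. Let $\pi:A\to 2^{L^2}$ be an injection with definable digits, whose tree has depth at most $L^2$. Let $T\subseteq A$ be a nonempty definable set which meets every interval of $L^c$ elements of $A$.

Then there is a definable $D\subseteq T$ with $|D|\le1+nL^{-c}$ such that $A\setminus D$ is numbered. The set $D$ depends only on $A,<,\pi,T,L$, and not on the arithmetization.

*Proof:* Put $\eta=L^{-c-3}$. The product of the differences of the values of $\pi$ has at most $n^2L^2$ prime factors. So some prime below $2^{5L}$ gives these values distinct residues; take the least one. For an interval $J\subseteq A$, apply 2.1(d), in the universe $2^{5L}$, to the residues of $\pi(J)$. We get a definable $e(J)$, independent of the arithmetization, with
$$|J|\le e(J)\le(1+\eta)|J|.$$

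The tree is definable. Indeed, give priority $-1$ to $\min A$ and to an extra point after $\max A$, and priority $\pi(x)$ to every other $x$. Then $[y,z)$ is a node exactly when every point strictly between $y$ and $z$ has larger priority than both of them.

For a node $J$ with sibling $J'$ put $\lambda(J)=e(J)/(e(J)+e(J'))$. This is within a factor $1+\eta$ of $|J|/|J\cup J'|$. Let $\mu(J)$ be the product of $\lambda$ over the non-root nodes containing $J$. Then $\mu$ is additive, and $\mu(\{x\})$ is within a factor $(1+\eta)^{L^2}$ of $1/|A|$. Put
$$r(x)=e(A)(1+\eta)^{-L^2-1}\sum_{y<x}\mu(\{y\}),\qquad f(x)=\lfloor r(x)\rfloor .$$

$(*)_1$ $f$ is definable.

[Why? The sum equals the sum of $\mu(J')$ over the left siblings $J'$ of the nodes containing $x$. This has at most $L^2$ terms, each a product of at most $L^2$ fractions. Enumerate them by 2.1(b) and compute by 2.1(c).]

$(*)_2$ If $y$ is the successor of $x$, then $1-L^{-c}\le r(y)-r(x)\le1$.

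[Why? The difference lies between $(1+\eta)^{-2L^2-1}$ and $1$.]

List $T$ as $t_0<\dots<t_j$ and let $b_i=|[t_i,t_{i+1})|$, so $b_i\le L^c$. By $(*)_2$, the difference $r(t_{i+1})-r(t_i)$ lies in $[b_i-1,b_i]$. Hence $f(t_{i+1})-f(t_i)$ is $b_i-1$ or $b_i$. Put $t_i$ into $D$ in the first case. This is definable by 2.1(b).

Now $[t_0,t_i)\setminus D$ has exactly $f(t_i)-f(t_0)$ elements. The rank of any element of $A\setminus D$ follows by counting in at most two intervals of length at most $L^c$. Finally, $(*)_2$ gives $|D|=|[t_0,t_j)|-f(t_j)+f(t_0)\le1+nL^{-c}$. $\square$

**2.5 Observation:** If $|A|\le n$ and $\pi$ orders $A$ uniformly at random, then v.s. its tree has depth at most $\log^2n$.

[Why? The cut points of the nodes containing $x$ are record minima of $\pi$ as we move right from $x$ or left from $x$. In each direction, the number of records is a sum of independent indicators with mean at most $1+\ln n$. Apply Chernoff's bound.]

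**2.6 Conclusion:** Fix $c$. V.s. the following holds in $M_n$ for every scale $L$, every interval $W$ of $L^2$ vertices, and every $T\subseteq n\setminus W$ which meets all intervals of $L^c$ elements of $n\setminus W$.

From $L,W,T$ we can define a set $D(W,T)\subseteq T$ of size at most $1+nL^{-c}$ such that $n\setminus(W\cup D(W,T))$ is numbered. The set $D(W,T)$ is determined by $n,L,W,T$ and the edges meeting $W$.

*Proof:* Let $\pi(x)$ be the trace of $x$ on $W$. V.s. $\pi$ is injective on $n\setminus W$. Given this, it orders $n\setminus W$ uniformly, by symmetry. Apply 2.3, 2.5 and 2.4. $\square$

We put $D(W,T)=\emptyset$ when the hypotheses of 2.4 fail. Taking $W$ initial and $T=n\setminus W$, with $c+1$ in place of $c$, proves the first assertion of 1.3.

## §3 Proof of the Main Theorem

We use the iterated form of Håstad's switching lemma [Ha].

**3.1 Fact:** There is an absolute constant $K_0$ with the following property. Take an AND/OR/NOT circuit of depth $d$ with $s$ gates, and let $t\ge1$ and $\rho\le(K_0t)^{-d}$. Independently leave each variable free with probability $\rho$, and otherwise fix it to a uniform bit. With probability at least $1-s2^{-t}$, the restricted function has a decision tree of depth at most $t$.

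**3.2 Claim:** Every first order formula $\varphi(\bar x)$ is robust.

*Proof:* Draw $M_{2n}$. For each $\bar a$, the truth value of $\varphi(\bar a)$ in the submodel on $X\cup\bar a$ is computed from the indicator of $X\subseteq2n$ by a circuit of constant depth and polynomial size.

Draw $X$ uniformly, and independently draw $S^*\subseteq 2n$ with density $\log^{-c}n$. Fix the variables outside $S^*$ according to $X$. For large $c$, Fact 3.1 shows that v.s. all these circuits become decision trees of depth at most $\lceil\log^2n\rceil$. Let $C$ consist of $\bar a$ and the variables which its tree reads on input $X$. Deleting from $X$ any subset of $S^*\setminus C$ does not change the output.

Now condition on $|X|=n$, an event of probability at least $1/(2n+1)$. The submodel on $X$, with the subset $S^*\cap X$, is then distributed as $(M_n,S)$. $\square$

**3.3 Observation:** Let $\varphi$ be robust with constant $c$, and let $s=s(n)\ge1$. V.s. the following holds for every $\bar a$. Any family of pairwise disjoint sets of size at most $s$, each missing $\bar a$ and each changing the truth value of $\varphi(\bar a)$ when deleted, has fewer than $4(\log n)^{c(s+1)}$ members.

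[Why? Suppose that $M_n$ has a family with that many members. The members are included in $S$ independently, each with probability at least $(\log n)^{-cs}$. With probability at least $1/2$, more than $\log^cn$ of them are included in $S$. Then one of these misses any proposed $C$, so the event in 1.1(4) fails.]

The next claim is the local form of the very weak law.

**3.4 Claim:** For every first order sentence $\psi$ there is $c$ such that, for large $n$ and all $D\subseteq n$,
$$\mathrm{Prob}(\psi(M_n)\ne\psi(M_n-D))\le\log^cn\cdot\mathrm{wt}(D).$$

*Proof:* Call a vertex *pivotal* for a statement if deleting it changes the truth value. Let $\chi(x)$ be the first order formula saying that $x$ is pivotal for $\psi$. Let $g(i,j)$ be the probability of $\chi(x)$ when $x$ has $i$ vertices to its left and $j$ to its right.

By 3.2 and 3.3 there is $B=(\log n)^{O(1)}$ with the following property. At every size between $n/4$ and $n$, except with probability $n^{-3}$, at most $B$ vertices are pivotal for $\psi$, and at most $B$ are pivotal for each $\chi(a)$. In this range of sizes:

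$(*)_1$ $\sum_{i+j=m}g(i,j)\le B+1$.

$(*)_2$ If $i\ge B$ then $g(i-1,j)\ge(1-B/i)g(i,j)-n^{-3}$, and symmetrically in $j$.

[Why? For $(*)_2$, delete a uniformly random vertex to the left of $x$.]

Suppose $n/2\le i+j+1\le n$. Put $k=\min(i,j)$ and $t=\lfloor k/(4B)\rfloor$. For $u+v=t$, applying $(*)_2$ a total of $t$ times gives $g(i-u,j-v)\ge g(i,j)/2-n^{-2}$. Sum over these $t+1$ pairs and use $(*)_1$. We get $(t+1)g(i,j)\le2B+3$. Since $(4B+1)(t+1)\ge k+1$,
$$g(i,j)\le 25B^2/(k+1).$$

We may assume $\mathrm{wt}(D)\le1/2$. Then $D$ contains at most half of each initial segment and at most half of each final segment. Delete its members one at a time. When $i\in D$ is deleted, the current value of $k+1$ is at least $\frac12\min(i+1,n-i)$. So the total probability of a change is at most $50B^2\,\mathrm{wt}(D)$. $\square$

**3.5 Proof of 1.2(1):** Necessity follows from 3.4, as $M_n-D$ is a copy of some $M_{n'}$ with $n'\ge n/2$.

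Conversely, let $Q$ be insensitive with constant $c$, and a.s. equivalent to the arithmetic sentence $\varphi$. We shall evaluate $\varphi$ on a numbered set. This set must be defined from the graph, and $Q$ might depend on the edges used to define it. We therefore define many such sets and take a vote.

Fix a scale $L$. Let $s=b\log L$, where $b$ is an integer constant with $p^s\le L^{-c-2}$. For an interval $W$ of $L^2$ vertices, let $T_W$ be the set of vertices outside $W$ which are adjacent to the first $s$ members of $W$. For a suitable constant $c'$, v.s. every $T_W$ meets all intervals of $L^{c'}$ elements of $n\setminus W$. Put $D_W=D(W,T_W)$, using 2.6 with $c'$. The *vote* of $W$ is $\varphi(M_n-W-D_W)$. It is v.s. definable from $W$.

Fix $W$ at distance at least $\sqrt n$ from both ends. Its weight is at most $L^2/\sqrt n$, so a.s. $Q(M_n)=Q(M_n-W)$.

Condition on the edges meeting $W$. This fixes $D_W$ and leaves $M_n-W$ distributed as $M_{n-L^2}$. The expected weight of $T_W$ in the order $n\setminus W$ is $O(L^{-c-1})$. So a.s. the weight of $D_W\subseteq T_W$ is at most $\log^{-c}n$. Hence a.s.
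$$Q(M_n-W)=Q(M_n-W-D_W)=\varphi(M_n-W-D_W).$$

These estimates are uniform in $W$. By Markov's inequality, a.s. at least nine tenths of all intervals vote $Q(M_n)$. This holds for all scales at once, as there are boundedly many. The required sentence says that the estimated number of votes for 1 exceeds the estimated number for 0, in the sense of 2.1(d). $\square$

**3.6 Proof of 1.2(2):** The first assertion is 3.2. Let $\varphi(\bar x)$ be arithmetic and robust with constant $c$. Fix a scale $L$, and let $s=b\log L$ with $p^s\le L^{-c}$ and $2^s>2L^c$. Let $W$ be the set of the first $L^2$ vertices.

For an interval $U$ of $2s$ vertices, let $S_U$ be the set of vertices outside $U$ which are adjacent to its first $s$ members. Split $S_U$ into $2^s$ classes $T_{U,u}$ according to the trace $u$ on the other $s$ members. V.s. all the classes meet all intervals of $L^{c'}$ elements of $n\setminus W$, for a suitable constant $c'$. Put $D_{U,u}=D(W,T_{U,u}\setminus W)$. The sets $n\setminus(U\cup D_{U,u})$ are numbered.

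Let $U$ vote 1 on $\bar a$ if, for more than half of the $u$, the model $M_n-U-D_{U,u}$ contains $\bar a$ and satisfies $\varphi(\bar a)$. Otherwise it votes 0. This is definable by 2.1(b).

$(*)_1$ V.s., for all $U$ and all $\bar a$ missing $U$, the vote is the truth value of $\varphi(\bar a)$ in $M_n-U$.

[Why? $S_U$ is a random set of density $p^s$, independent of $M_n-U$, so robustness supplies a set $C$ of size at most $L^c$. The $D_{U,u}$ are pairwise disjoint subsets of $S_U$. So more than half of them miss $C$.]

$(*)_2$ V.s., for every $\bar a$, only $n^{o(1)}$ intervals $U$ meet $\bar a$ or change the truth value of $\varphi(\bar a)$ when deleted.

[Why? Among any $j$ intervals of length $2s$, at least $j/(4s)$ are pairwise disjoint. Apply 3.3, noting that $s=O(\log\log n)$.]

Comparing the estimated numbers of votes gives the required formula. $\square$

**3.7 Proof of 1.2(3) and the rest of 1.3:** For necessity in 1.2(3), apply 3.4 to $i$ consecutive vertices in the middle. Their weight is $O(i/n)$.

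For sufficiency, let $b_n=a^n_\varphi+o(1)$ with $\varphi$ arithmetic, and let $c$ be as in the statement. Let $\ell$ be the least power of two such that the vertices outside the first $\ell$ have distinct traces on the first $\ell$. A.s. $L=2\ell$ is a scale, and it is definable. Let $W$ be the set of the first $L^2$ vertices. Let $\psi$ say that $M_n-W-D(W,n\setminus W)$ satisfies $\varphi$, using 2.6 with $c+1$.

The event that $L$ takes a given value depends only on the edges meeting the corresponding $W$. Given $L$ and those edges, the submodel is a copy of $M_{n-i}$ for some $i\le n/\log^cn$. So $a^n_\psi=b_n+o(1)$.

Suppose that the last assertion of 1.3 fails, and consider the sentence "the two leading binary digits of $|A|$ are 11". It is a.s. false for $n=3\cdot2^j-1$. For every fixed $c$, it is a.s. true for $n=3\cdot2^j+\lceil2^j/j^c\rceil$. This contradicts 1.2(3). $\square$

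## §4 Random Two-Place Functions

Write $F=F_n$. The *row* of $a$ is the function $F(a,\cdot)$.

**4.1 Claim:** Every first order sentence is insensitive.

*Proof:* For each pair $(x,y)\in(2n)^2$ draw a random linear order of $2n$. For $X\subseteq2n$, let $F_X(x,y)$ be the first member of $X$ in that order. Then $F_X$ is a uniform function on $X$. For $X'\subseteq X$, the pair $(F_X,F_{X'})$ is distributed as $(F_X,F_X{\downarrow}X')$.

The truth value of a sentence in $(X,F_X)$ has a circuit of constant depth and polynomial size in the indicator of $X$. So the proof of 3.2 supplies $S$ and $C$ as in 1.1(4), with $|X|=n$. V.s. $|S|\ge n/(2\log^cn)$. Let $D$ be a random subset of $S$ of any prescribed size at most $n/\log^{2c+1}n$. It is a uniform subset of $X$ of that size, independent of the orders, and it a.s. misses $C$. The claim follows by symmetry. $\square$

**4.2 Definition:** Let $\ell=\Theta(\sqrt{\log n})$. A *seed* is an element $a$ together with an enumeration of a set $P$ of size $\ell$ of the form $\{x\ne a:F(a,x)=b\}$. Given a seed, put
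$$Z=F(P\times P),\qquad Z'=F(Z\times P),\qquad W=\{a\}\cup P\cup Z\cup Z'.$$
Let $B$ be the range of the row of $a$. The *trace* of $y$ on a set is now the set of its members $z$ with $F(z,y)\in B$.

The seed enumerates $Z$ and $Z'$ lexicographically. Let $\nu(y)$ be the trace of $y$ on the first $\lfloor\ell^3/3\rfloor$ members of $Z'$, and $\pi(y)$ its trace on the next $\lfloor\ell^3/3\rfloor$. Let $z^*$ be the last member of $Z'$.

**4.3 Claim:** 1) Fix $a$. A.s. there are seeds beginning with $a$. For a uniformly chosen one, a.s. the four parts of $W$ are disjoint, $|Z|=\ell^2$ and $|Z'|=\ell^3$. Also a.s. $\nu$ and $\pi$ are injective, and the tree of $\pi$ on $n\setminus W$, ordered by $\nu$, has depth at most $\log^2n$.

2) Fixed first order formulas a.s. define, from some parameters, an arithmetization of $(n,F)$.

*Proof:* 1) Expose the row of $a$. The expected number of suitable $b$ is $n^{1-o(1)}$, and $|B|$ has expectation $(1-1/e+o(1))n$. Changing one entry changes either quantity by at most 2. By the bounded differences inequality, a.s. there is a seed and $1/2\le|B|/n\le2/3$.

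Expose $F$ on $P\times P$, and then on $Z\times P$. A.s. all these values are new and distinct.

The rows of $Z'$ are still unexposed. Two elements agree on one coordinate of their traces with probability at most $5/9$. Since $\ell^3/\log n\to\infty$, both maps are a.s. injective. They use different rows, so 2.5 applies.

2) Take $\ell$ maximal with $3^{\ell^2}\le\sqrt n$. A.s. every subset of $Z$ is a trace. Since $Z$ is a definable copy of $P\times P$, parameters code the order and BIT on $P$. This gives arithmetic on $Z$ and $Z'$, and $\nu$ gives a linear order of the universe.

Let $v_m$ be the least element whose trace on $Z$ codes $m$. As in 2.3, the $v_m$ carry arithmetic up to $2^{\ell^2}$. For a large constant $b$, the traces on the first $b\ell^2$ members of $Z'$ are a.s. distinct. They give the injection. $\square$

To carry out the redrawing definably we use Nisan's generator [Ni].

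**4.4 Fact:** For every $d$ there is $b$ with the following property. Let $L$ be a scale and $r$ the least prime above $L^b$. For $m<2^{3L}$, let $f_m$ be the polynomial whose coefficients are the binary digits of $m$. Given uniform independent bits $\xi(i,j)$ for $i,j<r$, let output bit $m$ be
$$\bigoplus_{i<r}\xi(i,f_m(i)\bmod r).$$
Then circuits of depth $d$ and size $n^d$ accept this output and a uniform string with the same probability, up to a uniform $o(1)$.

By 2.1(b) and 2.1(c), the output is definable from $\xi$.

**4.5 Proof of 1.4:** Necessity follows from 4.1. Let $Q$ be insensitive with constant $c$ and a.s. equivalent to the arithmetic sentence $\varphi$. Fix a scale $L$ and put $\ell=\lfloor\sqrt L\rfloor$.

Given a seed, apply 2.4 with $c+1$ to $n\setminus W$, with the order $\nu$, the map $\pi$, and $T=n\setminus W$. We get $D$ and a numbered set $A=n\setminus(W\cup D)$. Both are determined by the seed and the rows of $W\setminus\{z^*\}$. Fix $a$, and choose the seed uniformly among those beginning with $a$.

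$(*)_1$ A.s. $Q(F)=\varphi(F{\downarrow}A)$, where $\varphi$ uses the numbering of $A$.

[Why? Delete $\{a\}$, $P$, $Z$, $Z'$ and $D$ in turn, redrawing after each step. Each set is determined by the rows of the elements deleted earlier and the choice of the seed. Given that information, the current function is uniform on the surviving elements. So insensitivity applies at each of the five steps. The successive redrawings amount to a single one. Finally, given the seed and the rows of $W$, the numbering is fixed and $F{\downarrow}A$ is uniform. So $Q$ and $\varphi$ a.s. agree on it.]

Let $\mathcal H$ consist of the seed and all rows except that of $z^*$. Let $\alpha$ be the probability, over the redrawing, of $\varphi(F{\downarrow}A)$. It is determined by $\mathcal H$. By $(*)_1$, the expectation of $|\alpha-Q(F)|$ tends to 0.

We can redraw each entry by reducing a string of $4L$ random bits modulo $|A|$. The total variation error is at most $1/n$. Given $\mathcal H$, the value of $\varphi$ then has a circuit of constant depth and polynomial size in these bits. Supply the bits by 4.4. For its input, let $y_0,y_1,\dots$ be the first $2r^2$ elements in the order $\nu$, and let input bit $t$ say whether $F(z^*,y_{2t})$ precedes $F(z^*,y_{2t+1})$ in that order. Given $\mathcal H$, these bits are uniform up to a total variation error $O(r^2/n)$.

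Call the resulting value of $\varphi$ the *vote* of the seed. Given $\mathcal H$, it equals 1 with probability $\alpha+o(1)$. So a.s. it equals $Q(F)$.

By Markov's inequality, a.s. for every scale there are at least $0.9n$ elements $a$ for which seeds exist and nine tenths of them vote correctly.

Given any arithmetization, a seed is coded by $a$, $b$ and a number below $\ell^\ell$ describing the enumeration of $P$. Its vote is definable. Take an estimated majority over the seeds for each $a$, and then an estimated majority over $a$. The result is $Q(F)$, whichever arithmetization is used. The required sentence says that some parameters in 4.3(2) give an arithmetization for which the result is 1. $\square$

## §5 Other Logics and Counting

Fix a regular logic $\mathcal L$. In this section "definable" refers to $\mathcal L$. We first show that counting extends from small sets to larger ones.

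**5.1 Claim:** Let $M$ be an arithmetized model of size $m$, let $\frac13\log m\le K\le m$, and let $q\le K$. Suppose that a formula with parameters computes $|X|\bmod q$ for all sets of numbers $X\subseteq K$. Then for each $d$, another formula computes $|X|\bmod q$ for all $X\subseteq M$ of size at most $K^d$. It depends only on $d$ and the first formula.

*Proof:* First treat $X\subseteq K^d$, by induction on $d$. Split $K^{d+1}$ into $K$ blocks, and compute the residue $r_i$ of the size of $X$ in block $i$. For each digit position $l$, count modulo $q$ the indices $i$ with $\mathrm{BIT}(r_i,l)$, and call the result $c_l$. Then $|X|\equiv\sum_l2^lc_l$ modulo $q$, and this sum is definable by 2.1(c).

Now view an arbitrary $X$ of size at most $K^d$ as a set of numbers. The product of its differences has $O(K^{2d+1})$ prime factors. So reduction modulo some prime below $K^{4d+3}$ is injective on $X$. Take the least such prime and count the image. $\square$

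**5.2 Lemma:** For every sentence $\psi\in\mathcal L$ and all $c,d$ there is $\theta\in\mathcal L$ with the following property. For all large $n$ and all integers $K$ with $\log n\le K\le n^{1/4}$, there is $q$ with $0\le q\le K$ such that:

- (a) with probability at least $1/2$, $\theta$ counts modulo $q$ up to $K^d$ in $M_{n^3}$;
- (b) $|a^{n+i}_\psi-a^n_\psi|\le\log^{-c}n$ whenever $0\le i\le n/(4K)$ and $i\equiv0\pmod q$.

*Proof:* Write $a(w)=a^w_\psi$. Put $\delta=\frac14\lceil\log n\rceil^{-c-1}$ and $J=\lfloor n/(2K)\rfloor$. Let $H$ be the set of integers $t$ with $1\le t\le K$ such that
$$|a(w+jt)-a(w)|\le4\delta\qquad\text{for all }n\le w\le2n\text{ and }0\le j\le J .$$
Let $q=\gcd H$, with $q=0$ if $H$ is empty.

*Clause (b).* We may assume $q>0$. Choose $t_1,\dots,t_r\in H$ with greatest common divisor $q$ and $r\le1+\log K$. Write $i=\sum_lu_lt_l$, where $0\le u_l<t_1$ for $l\ge2$. Then
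$$i'=\sum_{l\ge2}u_lt_l\le rK^2\le n/(4K),\qquad |u_1|\le|i-i'|\le J.$$
Move from $n$ to $n+i'$ by the steps $u_lt_l$ for $l\ge2$, and then to $n+i$ by the step $u_1t_1$. We stay in $[n,2n]$, and each step changes $a$ by at most $4\delta$. The total change is at most $4\delta r\le\log^{-c}n$.

*Clause (a).* For $X\subseteq K$, $1\le u\le2n$ and $j\le J$ put
$$A(u,j,X)=u\cup\{2n+xJ+l:\ x\in X,\ l<j\}.$$
This is a subset of $3n$ with $u+j|X|$ elements.

In $M_{n^3}$ take the numbered set of 2.6, with $W$ initial and $T$ its complement. Split its first $3n^2$ elements into $n$ consecutive blocks. For each scale, given the edges meeting $W$, the blocks are independent copies of $M_{3n}$.

Consider the fraction of the blocks whose restriction to $A(u,j,X)$ satisfies $\psi$. By Hoeffding's inequality, it is within $\delta/2$ of $a(u+j|X|)$ except with probability $2e^{-\delta^2n/2}$. There are only $2^Kn^{O(1)}$ triples $(u,j,X)$, so v.s. this holds for all of them. By regularity and 2.1(d), we get a definable estimate $\tilde a(u,j,X)$ with error at most $\delta$. The numbers $n,K,q,1/\delta$ serve as parameters.

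Say that a number $y\le K$, viewed as a subset of $K$, *fits* $X$ if $|\tilde a(u,j,X)-\tilde a(u,j,y)|\le2\delta$ for all $u,j$. The number $|X|$ fits $X$.

Conversely, suppose that $y\neq|X|$ fits $X$, and let $t$ be the absolute value of $|X|-y$. Given $n\le w\le2n$ and $j\le J$, take $u=w-j\min(|X|,y)$, which is at least $n/2$. We get $|a(w+jt)-a(w)|\le4\delta$. So $t\in H$, and hence $y\equiv|X|\pmod q$.

Thus $|X|\bmod q$ is the residue of the least fitting $y$. Apply 5.1, and let $\theta$ compare the residues of $|X|$ and $|Y|$. $\square$

**5.3 Observation:** Suppose that with probability at least $1/2$, $\theta$ counts modulo $q$ up to $K$ in $M_n$, where $q\le K$ and $\log n\le K\le n$. Let $n^2\le m=O(n^2)$ and fix $d$. Then v.s., for some parameters, a formula depending only on $\theta$ and $d$ computes $|X|\bmod q$ for all subsets $X$ of $M_m$ of size at most $K^d$.

[Why? As in 5.2, $M_m$ contains at least $n/2$ independent numbered copies of $M_n$. V.s. $\theta$ counts in one of them. There, $|X|\bmod q$ is the least $y\le K$ with $\theta(X,y)$, for $X\subseteq K$. Apply 5.1.]

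**5.4 Proof of 1.6(1) and 1.6(2):** In (1), (c) implies (a) trivially. Assume (b), and let $\varepsilon\le1/2$. Apply 5.2 with $K=\lfloor n^{\varepsilon/2}\rfloor$ and with $d$ so large that $K^d\ge n^3$. By (b) we have $q=1$ for all large $n$, and this gives (c). Similarly, if $\mathcal L$ does not count exactly up to $n$, then $q\neq0$ for large $n$, and $q_n=q$ witnesses the periodic law.

For the converses, suppose that $\theta$ counts modulo $q=q(n)\ne1$ as in 1.5(3). If $q>n$, replace it by 0. Let $t$ be the power of two in $[n^2,2n^2)$, and let $t\le m\le1.3t$. By 5.3, a fixed formula $\gamma$ v.s. defines in $M_m$, from some parameters, the function sending each vertex $x$ to the number $x\bmod q$.

Let $\psi$ say that there are a power of two $t'$, a number $q'$ and parameters such that:

- $t'\le\mathrm{est}(M_m)\le1.5t'$, where the estimate has relative error at most $1/10$;
- $\gamma$ defines a function $g$ with $g(0)=0$ and $g(x+1)=(g(x)+1)\bmod q'$ for all vertices $x$ but the last;
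- for the last vertex $x$, $g(x)+1\not\equiv t'\pmod{q'}$.

If $m=t$, the first clause forces $t'=t$, and the other two are then incompatible. So $a^t_\psi\to0$. If $m\not\equiv t\pmod q$, then $\psi$ v.s. holds. In particular $a^{t+1}_\psi\to1$ along the infinitely many values of $t$, and the very weak law fails. If $q=0$, then $\psi$ v.s. holds for all $t<m\le1.3t$, and the periodic law fails. $\square$

**5.5 Proof of 1.6(3):** Suppose that $\mathcal L$ counts in neither sense. Apply 5.2 with $K=\lfloor k(n)/4\rfloor$ and with $d$ such that $K^d\ge k(n^3)$. Then $1\le q\le K$ for large $n$. Every $i\le n/k(n)$ is a multiple of $q$ plus a remainder below $n^{1/4}$. Now 5.2(b) handles the multiple and 1.6(1)(c) handles the remainder.

Conversely, the $h$-very weak law excludes modular counting, by (1). Suppose that $\mathcal L$ counts exactly up to $k(n)$, and let $n$ run through the sizes where it does so. Fix a power of two $b\ge8/p$. Let $t$ be the power of $b$ in $[n^2,bn^2)$, and put $V=k(bt)^8$. For $t\le m\le bt/2$, both $t$ and $V$ are definable in $M_m$, by 2.1(d).

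By 5.3, a fixed formula v.s. computes, from some parameters, the size of every set with at most $2V$ elements. Its answer for a given set $X$ can be verified, by checking that its answers on the initial segments of $X$ start at 0 and increase by one at each element.

Let $X_s$ be the set of vertices $x\ge s$ adjacent to all vertices below $s$. Let $\psi$ say that some $X_s$ has a verified size in $[V,V+V^{3/4}]$. Choose $s$ with $m_0=Vp^{-s}\in[2t,2t/p]$, and put
$$m_\pm=\lfloor m_0(1\pm V^{-1/4}/2)\rfloor .$$
In $M_{m_\pm}$, the size of $X_s$ is binomial with mean $V\pm V^{3/4}/2+o(1)$. By Chebyshev's inequality, $\psi$ a.s. holds at $m_+$. At $m_-$, a.s. $|X_s|<V$ and $|X_{s-1}|>V+V^{3/4}$. Since the sets decrease with $s$, $\psi$ a.s. fails there. But $m_+-m_-\le m_-/k(m_-)$, so the $h$-very weak law fails. $\square$

**5.6 Proof of 1.7:** 1) We use two results of Razborov [Ra] and Smolensky [Sm].

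- An $\mathrm{AC}^0[r]$ circuit of size polynomial in $n$ agrees, on all but a fraction $1/n$ of its inputs, with a polynomial over $\mathbb F_r$ of degree at most $\log^bn$. Here $b$ depends only on the depth and the exponent of the size.
- If $\omega\ne0,1$ lies in a field, a polynomial which agrees with $\omega^{|X|}$ on nine tenths of $\{0,1\}^K$ has degree $\Omega(\sqrt K)$, with an absolute constant.

Take $\theta$ from 5.2 with $d=1$. Once a model of size $n^3$ and the parameters are fixed, $\theta$ is such a circuit in $X,Y$. Let $b$ be the corresponding constant. Take $C>2b+2$ and $K=\lfloor\frac14\log^Cn\rfloor$.

Suppose that the resulting $q$ is not a power of $r$. Then some $\omega\ne0,1$ in a finite field of characteristic $r$ satisfies $\omega^q=1$. In a model where $\theta$ counts, $\omega^{|X|}$ is, for $X\subseteq K$, a linear combination of the at most $K+1$ functions $\theta(X,y)$ with $y\le K$. So it agrees with a polynomial of degree at most $\log^bn$ on all but a fraction $(K+1)/n$ of the inputs. This contradicts the second result. Hence $q$ is a power of $r$ with $q\le K$, and 5.2(b) gives the conclusion.

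2) If majority is in uniform $\mathrm{AC}^0[r]$, then equality of sizes is definable from arithmetic and counting modulo $r$ [BIS]. By 2.3, $\mathcal L_r$ then counts exactly up to $n$.

Conversely, if it counts exactly up to $n$, fix a suitable model and parameters for each of the infinitely many $n$. We obtain $\mathrm{AC}^0[r]$ circuits for $|X|=y$ for every $y\le n$, and hence for majority. Both assertions now follow from 1.6(2). $\square$
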